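# NSIs with Second-Generation Quarks in Rare Meson Decays: Leading Logarithms at Every Operator Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the logarithms through which non-standard neutrino interactions (NSIs) with left-handed $c$ and $s$ quarks enter rare meson decays. We derive a single renormalization group equation for gauge-invariant NSI operators with any number of Higgs fields. The logarithm previously used to bound $\epsilon^{uL}$ and $\epsilon^{cL}$ from $K^+\to\pi^+\nu\bar\nu$ is absent, and we find what replaces it. Through dimension eight, an NSI without charged-lepton neutral currents must produce a one-loop logarithm three times as large. Barring cancellations, the 2026 NA62 result then gives $-1.5\times10^{-3}<(\epsilon^{cL}-\epsilon^{uL})_{\tau\tau}\ln(\Lambda/m_W)<5.8\times10^{-3}$. Similar limits hold for all other flavours and for charged-current NSIs. A charm NSI with no partner interaction first exists at dimension ten, and its leading logarithm arises at two loops. We obtain the complete coefficient, which is dominated by $12y_t^4$, and confirm this term by a direct two-loop calculation. We also constrain $\epsilon^{sL}$ from $B\to K^*\nu\bar\nu$.

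PACS numbers: 12.60.-i, 13.15.+g, 13.20.-v

## 1. Introduction

Meson decays into a neutrino pair are so suppressed in the Standard Model (SM) that they can probe NSIs through loops. For left-handed quarks the neutral-current and charged-current NSIs are [1,2]

$$
\begin{aligned}
\mathcal L_{NC}&=-2\sqrt2G_F\,\epsilon^{fL}_{\alpha\beta}(\bar\nu_\alpha\gamma_\mu P_L\nu_\beta)(\bar f\gamma^\mu P_Lf),\\
\mathcal L_{CC}&=-2\sqrt2G_F\,\epsilon^{kj}_{\alpha\beta}V_{kj}(\bar e_\alpha\gamma_\mu P_L\nu_\beta)(\bar u_k\gamma^\mu P_Ld_j)+\text{h.c.}
\end{aligned}\tag{1}
$$

Oscillation, scattering and monojet data constrain the first-generation neutral-current parameters at the level of $10^{-2}$ to $10^{-1}$ [3,4].

Chen, Geng and Yuan [5] dressed the $u$-quark NSI with a $W$ loop and bounded it with $K^+\to\pi^+\nu\bar\nu$. Mahmood, Tahir and Mir [6] extended this to the second generation. They quoted $\epsilon^{cL}_{\tau\tau}\le6.2\times10^{-3}/\ln(\Lambda/m_W)$, where $\Lambda$ is the scale of new physics.

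Such loops must be computed with gauge-invariant operators. Biggio, Blennow and Fernández-Martínez showed that the analogous logarithm on the lepton line cancels [7], while a charged-current NSI does mix into $\mu\to e$ conversion [2]. The running at dimension six is known [8]. The closest work to ours is by Davidson and Gorbahn [9]. They computed the gauge and Higgs-quartic running of the dimension-eight operators of [10] and used single and double logarithms to constrain lepton flavour violation. Their anomalous dimensions stop at dimension eight and contain no Yukawa couplings.

Both restrictions matter here. The interaction of [5,6], taken without partners, needs dimension ten, and its leading logarithm comes mainly from the top Yukawa coupling.

Sections 2 and 3 collect the inputs. Section 4 derives the evolution equation at all dimensions. Sections 5 and 6 obtain the kaon amplitude at one and two loops, and Section 7 treats the $s$ quark. The limits are compared with earlier ones in Section 8.

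## 2. Experimental Status

The 2016–2024 data of NA62 give [11]

$$Br(K^+\to\pi^+\nu\bar\nu)=(9.6^{+1.9}_{-1.8})\times10^{-11}.$$

The SM value is $(8.65\pm0.42)\times10^{-11}$ [12]. Adding the errors in quadrature, we have at $2\sigma$

$$Br-Br_{SM}<4.84\times10^{-11}.\tag{2}$$

We also use the 90% CL limits $Br(B\to K^*\nu\bar\nu)<2.7\times10^{-5}$ [13] and $Br(D^0\to\pi^0\nu\bar\nu)<2.1\times10^{-4}$ [14]. The first is about three times the SM value [15].

## 3. Standard Model Calculations

We write

$$H_{eff}=2\sqrt2G_FA_{\alpha\beta}(\bar\nu_\alpha\gamma_\mu P_L\nu_\beta)(\bar s\gamma^\mu P_Ld),\qquad A=A_{SM}\mathbb 1+\lambda_c\,\delta .$$

Here $\lambda_c=V_{cs}^*V_{cd}=-0.219$, and the $3\times3$ matrix $\delta$ is the NSI contribution. The standard branching ratio formula [12] becomes

$$Br=\frac{\kappa_+(1+\Delta_{EM})}{3|V_{us}|^{10}}\left(\frac{2\pi\sin^2\theta_W}{\alpha_{em}}\right)^2\operatorname{tr}A^\dagger A=1.78\operatorname{tr}A^\dagger A .$$

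We used $\kappa_+=5.173\times10^{-11}$, $\Delta_{EM}=-0.003$, $|V_{us}|=0.225$, $\alpha_{em}=1/127.9$ and $\sin^2\theta_W=0.23116$. The SM predictions of [12] correspond to $\operatorname{Re}A_{SM}=-3.85\times10^{-6}$. Hence (2) reads

$$2\delta_0\operatorname{Re}\operatorname{tr}\delta+\operatorname{tr}\delta^\dagger\delta<5.66\times10^{-10},\qquad \delta_0=\frac{\operatorname{Re}A_{SM}}{\lambda_c}=1.76\times10^{-5}.\tag{3}$$

For Hermitian $\delta$, with one parameter at a time,

$$-4.72\times10^{-5}<\delta_{\alpha\alpha}<1.20\times10^{-5},\qquad|\delta_{\alpha\beta}|<1.68\times10^{-5}\quad(\alpha\ne\beta).\tag{4}$$

If all nine parameters are free, completing the square in (3) puts every eigenvalue of $\delta$ between $-5.6\times10^{-5}$ and $2.1\times10^{-5}$.

## 4. NSIs with any number of Higgs fields

Let $\ell$ and $q$ be the lepton and light-quark doublets. In the spirit of [16], we collect all their derivative-free current–current operators into one function of the Higgs field:

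$$\mathcal L=-2\sqrt2G_F\,C_{ac,bd}(H)\,(\bar\ell_a\gamma_\mu\ell_b)(\bar q_c\gamma^\mu q_d).\tag{5}$$

Flavour indices are suppressed. $C$ is a gauge-covariant polynomial, and its terms with $n$ Higgs fields have dimension $6+n$. It acts on the isospin states $|\nu u\rangle,|\nu d\rangle,|eu\rangle,|ed\rangle$.

At $H=(0,h/\sqrt2)$ we call the diagonal entries $C_{\nu u},C_{\nu d},C_{eu},C_{ed}$. The first two are neutral-current NSIs and the other two are their charged-lepton partners. The charged-current entries will appear only in the sum

$$S=\langle eu|C|\nu d\rangle+\langle\nu d|C|eu\rangle .$$

We work to first order in $C$ and keep only the top Yukawa coupling. Except in the $B$ decay of Section 7, we neglect mixing with the third generation in the NSI amplitude. The SM then has a $U(2)$ symmetry acting on $q$. Only the quark-flavour-traceless part of $C$ can change flavour, so we drop the quark trace.

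Write $h^2=\phi_i\phi_i$ with four real fields $\phi_i$, and $V=-m^2h^2/2+\lambda h^4/4$. A dot denotes $16\pi^2\,d/d\ln\mu$. The one-loop SM equations are [17]

$$\dot\lambda=24\lambda^2+4\gamma\lambda+B,\qquad \dot{(m^2)}=(12\lambda+2\gamma)m^2,\tag{6}$$

$$\gamma=3y_t^2-\tfrac94g^2-\tfrac34g'^2,\qquad B=-6y_t^4+\tfrac34g^4+\tfrac38(g^2+g'^2)^2 .$$

We use Landau gauge in $d=4-2\eta$ dimensions. There $\gamma$ is the Higgs anomalous dimension, and those of $\ell$ and $q$ vanish. An irreducible one-loop diagram uses two legs of (5), which leaves four cases.

**(a) Two Higgs legs.** The operator acts as an addition to $V$. Scalar loops give $\dot V=\frac12V_{ij}V_{ij}$, with $V_{ij}=\partial_i\partial_jV$. Linearizing gives $\dot C\supset V_{ij}\partial_i\partial_jC$. A diagram with an internal gauge boson is at most logarithmically divergent. Its divergent part contracts the loop momentum with the transverse propagator, so it vanishes.

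**(b) One Higgs leg and one fermion leg.** Only a gauge boson can join these legs. The divergence vanishes for the same reason.

**(c) Two fermion legs joined by a gauge boson.** These diagrams are logarithmically divergent, so further external legs make them finite. Between left-handed spinors,

$$\gamma^\mu\gamma^\rho\gamma^\sigma\otimes\gamma_\mu\gamma_\rho\gamma_\sigma=16\,\gamma^\mu\otimes\gamma_\mu,\qquad\gamma^\mu\gamma^\rho\gamma^\sigma\otimes\gamma_\sigma\gamma_\rho\gamma_\mu=4\,\gamma^\mu\otimes\gamma_\mu .$$

Angular averaging divides by 4, and the $k_\mu k_\nu$ term of the propagator subtracts 1. Exchange between two incoming or two outgoing legs therefore has weight 3. Exchange between an incoming and an outgoing leg has weight 0, also when both lie on the same line. The pole is $-3\{K,C\}/(16\pi^2\eta)$, where

$$K=\tfrac14g^2\,\tau^a\otimes\tau^a-\tfrac1{12}g'^2 .$$

**(d) A closed fermion line.** The quark loop vanishes by tracelessness. The lepton loop is a vacuum polarization, whose divergence gives the penguin operators

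$$\big(\bar q\gamma^\mu\operatorname{tr}_\ell(\tau^aC)\,q\big)\,gD^\nu W^a_{\nu\mu}-\big(\bar q\gamma^\mu\operatorname{tr}_\ell(C)\,q\big)\,g'\partial^\nu B_{\nu\mu}.\tag{7}$$

The trace runs over lepton isospin and flavour. We keep these operators separate and show below that they do not affect our amplitudes.

Adding the Higgs field renormalization, we obtain at every operator dimension

$$\boxed{\dot C=V_{ij}\,\partial_i\partial_jC+\gamma\,\phi_i\partial_iC+6\{K,C\}.}\tag{8}$$

For $C=C_1+C_3\,\tau^a\otimes\tau^a$ this gives $\dot C_1=9g^2C_3-g'^2C_1$ and $\dot C_3=3g^2C_1-(6g^2+g'^2)C_3$. These agree with the non-penguin terms of [8].

To take components, let $\omega=V'/h=\lambda h^2-m^2$. Then $V_{ij}\partial_i\partial_j=V''\partial_h^2+\omega(\nabla^2-\partial_h^2)$. On covariant functions,

$$\nabla^2=\partial_h^2+\frac3h\partial_h-\frac{4J^2}{h^2},\qquad J^2C=[I^a,[I^a,C]],$$

where $I^a$ is the total isospin of $\ell$ and $q$. Define

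$$\mathcal D=V''\partial_h^2+\Big(\frac{3\omega}h+\gamma h\Big)\partial_h,\qquad\Sigma=C_{\nu u}+C_{ed}-C_{\nu d}-C_{eu}-S .$$

Evaluating the commutators turns (8) into

$$\dot C_{\nu d}=(\mathcal D-3g^2-g'^2)C_{\nu d}+3g^2S-\frac{4\omega}{h^2}(2C_{\nu d}+S-C_{\nu u}-C_{ed}),\tag{9}$$

$$\dot C_{\nu u}=(\mathcal D+3g^2-g'^2)C_{\nu u}-\frac{4\omega}{h^2}(2C_{\nu u}-S-C_{\nu d}-C_{eu}),\tag{10}$$

$$\dot S=(\mathcal D-3g^2-g'^2)S+6g^2(C_{\nu d}+C_{eu})+\frac{8\omega}{h^2}\Sigma .\tag{11}$$

The equations for $C_{eu}$ and $C_{ed}$ follow from $\nu\leftrightarrow e$, $u\leftrightarrow d$.

The same commutators give $\Sigma(J^2C)=6\,\Sigma(C)$, so only isospin 2 contributes to $\Sigma$. A product of $n$ Higgs fields has isospin at most $n/2$. Therefore

$$S=C_{\nu u}+C_{ed}-C_{\nu d}-C_{eu}\qquad\text{through dimension eight.}\tag{12}$$

This relation can also be checked against the operator table of [9].

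## 5. NSIs with $u$ and $c$ quarks in the loop

In this section and the next, all components are $\bar sd$ entries in the down-quark mass basis. Comparing (1) with (5) at $h=v$, and using $V_{us}^*V_{ud}=-\lambda_c$, gives

$$C_{\nu u}=\lambda_c\Delta,\qquad\Delta\equiv\epsilon^{cL}-\epsilon^{uL},\qquad S=\lambda_c\big[\epsilon^{cd}-\epsilon^{ud}+(\epsilon^{cs}-\epsilon^{us})^\dagger\big].\tag{13}$$

The $u$ and $c$ loops thus enter only through their difference.

We assume that no operator mediates the decay at tree level, so that $C_{\nu d}(h)\equiv0$ at $\mu=\Lambda$. Let $\mathcal A(\mu)=C_{\nu d}(v(\mu),\mu)$, with $v^2=m^2/\lambda$. Matrix elements at a weak scale $\mu_0$ contain no $\ln\Lambda$. The leading logarithms are therefore

$$\lambda_c\delta=-t\,\dot{\mathcal A}(\Lambda)+\tfrac12t^2\ddot{\mathcal A}(\Lambda)+\dots,\qquad t=\frac{\ln(\Lambda/\mu_0)}{16\pi^2}.\tag{14}$$

We write $L_W=\ln(\Lambda/m_W)$ and $L_t=\ln(\Lambda/m_t)$.

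Since $\omega(v)=0$, equation (9) gives $\dot{\mathcal A}=3g^2S(v)$. The tree amplitude of (7) is of order $m_K^2/m_Z^2$ and is negligible. Hence, at every operator dimension,

$$\boxed{\delta=-\frac{3\alpha_{em}}{4\pi\sin^2\theta_W}\,L_W\,\big[\epsilon^{cd}-\epsilon^{ud}+(\epsilon^{cs}-\epsilon^{us})^\dagger\big].}\tag{15}$$

The one-loop logarithm depends only on the charged-current partners.

References [5,6] instead use $|\delta|=\alpha_{em}L_W|\Delta|/(4\pi\sin^2\theta_W)$ with no partner. That is the Feynman-gauge value of the vertex diagram alone. Its absence from the full amplitude can be checked in unitary gauge, as in [7]. The $W$ propagator there is the transverse one plus a term proportional to $k_\mu k_\nu/(k^2m_W^2)$. For massless quarks at zero momentum the second term gives a scaleless power divergence. The transverse part gives

$$\delta=\Delta\,\frac{g^2}2\left[\frac{(d-2)^2}d-1\right]\int\frac{d^dk_E}{(2\pi)^d}\frac1{k^2(k^2+m_W^2)}\;\longrightarrow\;-\frac{3g^2}{64\pi^2}\Delta .\tag{16}$$

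This constant is scheme dependent and contains no logarithm.

The sum rule (12), however, prevents us from removing all partners below dimension ten. At dimension six, $J^2C=0$ and $C_{\nu d}=0$ force $C_{ed}=C_{\nu u}$ and $S=2C_{\nu u}$.

At dimension eight the charged-lepton neutral currents can be removed, which is the usual reason for going to that order. An example is $(\bar\ell_a\gamma_\mu\tilde H^\dagger\ell)(\bar q\tilde H\gamma^\mu q_a)+\text{h.c.}$ Whenever they are removed, (12) forces $S=C_{\nu u}$. Thus

$$\delta=-k\,\frac{\alpha_{em}}{4\pi\sin^2\theta_W}L_W\,\Delta,\qquad k=\begin{cases}6&\text{dimension six},\\3&\text{dimension eight, }C_{eu}=C_{ed}=0 .\end{cases}\tag{17}$$

In the second case $(\nabla^2C)_{\nu d}=0$, so closing the Higgs legs adds no quadratically divergent $s\to d\nu\bar\nu$ term. With $k=3$, equation (4) gives

$$-\frac{1.5\times10^{-3}}{L_W}<\Delta_{\alpha\alpha}<\frac{5.8\times10^{-3}}{L_W},\qquad|\Delta_{\alpha\beta}|<\frac{2.1\times10^{-3}}{L_W}\quad(\alpha\ne\beta).\tag{18}$$

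For a single charged-current parameter with $\alpha\ne\beta$, equations (3) and (15) give, at any dimension,

$$|\epsilon^{ud}_{\alpha\beta}|,\ |\epsilon^{us}_{\alpha\beta}|,\ |\epsilon^{cd}_{\alpha\beta}|,\ |\epsilon^{cs}_{\alpha\beta}|<\frac{2.9\times10^{-3}}{L_W}.\tag{19}$$

## 6. NSIs with $c$ and $t$ quarks at two loops

Now take $C_{\nu u}=P(h)$, with all other entries zero at $\Lambda$. This is the interaction assumed in [5,6]. By (12) it first occurs at dimension ten, as

$$O_{10}=(\bar\ell\tilde H\gamma_\mu\tilde H^\dagger\ell)(\bar q\tilde H\gamma^\mu\tilde H^\dagger q).$$

By linearity it is enough to treat $P\propto h^n$. Equation (9) at $\Lambda$ gives $\dot C_{\nu d}=F(h)\equiv4\lambda(1-v^2/h^2)P$. At $h=v$,

$$F=0,\qquad vF'=8\lambda P,\qquad v^2F''=8\lambda(2n-3)P .$$

Equation (11) gives $\dot S(v)=0$. At $h=v$ we also have $V''=2\lambda v^2$, and $\dot\omega=-2\lambda v\dot v$ at fixed $h$.

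We now differentiate (9) once more. All terms with an undifferentiated $\omega$ vanish at $h=v$, so

$$
\begin{aligned}
\ddot{\mathcal A}=\ddot C_{\nu d}+2\dot vF'
&=2\lambda v^2F''+\gamma vF'+\frac{4\dot\omega}{v^2}P+2\dot vF'\\
&=\Big[16(2n-3)\lambda^2+8\lambda\gamma+8\lambda\frac{\dot v}v\Big]P .
\end{aligned}
$$

From (6), $\dot v/v=-6\lambda-\gamma-B/(2\lambda)$. Thus $\gamma$ cancels, and $\ddot{\mathcal A}=[32(n-3)\lambda^2-4B]P$.

The penguins (7) could add a double logarithm only if their own one-loop $s\to d\nu\bar\nu$ amplitude had a pole. In unitary gauge, the equations of motion reduce them here to an up-type quark current times the SM neutral current, including its $h^2Z_\mu$ term. To change flavour, both up-type legs must connect to the external $s$ and $d$. At one loop the only such diagram is the vertex (16), which has no pole.

The complete leading logarithm is therefore

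$$\boxed{\delta=\frac{\kappa_nL_t^2}{(16\pi^2)^2}\,\Delta,\qquad\kappa_n=12y_t^4-\tfrac32g^4-\tfrac34(g^2+g'^2)^2+16(n-3)\lambda^2 .}\tag{20}$$

We take $y_t=0.89$, $\lambda=0.11$, $g^2=0.425$ and $g'^2=0.128$ as representative values between $m_t$ and 1 TeV. Then $\kappa_4=7.53-0.27-0.23+0.19\simeq7.2$. Without the top quark the coefficient would be $-0.3$, which has the opposite sign and is more than twenty times smaller.

**Direct check of the top term.** $O_{10}$ contains $(\bar\nu\gamma_\mu\nu)(\bar s\gamma^\mu d)|H^0|^2G^+G^-$, where $G^\pm$ are the Goldstone fields. At order $y_t^4$ this gives $\delta=2\langle G^+G^-\rangle\Delta/v^2$.

Put $x=m_t^2$ and $z=\ln(\mu^2/x)$. We use Euclidean $\overline{\rm MS}$ integrals and omit a factor $1/16\pi^2$ per loop. The top–bottom self-energy of $G^\pm$ is

$$\Pi(k^2)=3y_t^2\left[\int_p\frac{k^2+x}{(p^2+x)(p+k)^2}-\mathcal J\right],$$

$$\mathcal J=\int_p\frac1{p^2+x}=-x\left[\frac1\eta+z+1+\eta\Big(\frac{z^2}2+z+1+\frac{\pi^2}{12}\Big)+O(\eta^2)\right].$$

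The Goldstone boson is massless in the true vacuum. The standard two-loop vacuum integrals with one mass then give

$$
\begin{aligned}
\langle G^+G^-\rangle_{bare}&=-\int_k\frac{\Pi(k^2)-\Pi(0)}{k^4}
=-6y_t^2x\,e^{2\eta(z+\gamma_E)}\,\Gamma(1-\eta)\Gamma(\eta)\Gamma(2\eta-1)\\
&=3y_t^2x\left[\frac1{\eta^2}+\frac{2z+2}\eta+2z^2+4z+4+\frac{\pi^2}2\right].
\end{aligned}
$$

The one-loop counterterm of the operator adds $\omega/\eta$. Since $\Pi(0)=-6y_t^2\mathcal J$, the vacuum condition in $d$ dimensions is $\omega=6y_t^2(\mathcal J+x/\eta)$. The sum is

$$3y_t^2x\left[\frac1{\eta^2}+z^2+2z+2+\frac{\pi^2}3\right].$$

The non-local pole $z/\eta$ has cancelled, as it must. Subtracting the local pole and setting $\mu=\Lambda$, we find

$$\delta\big|_{y_t^4}=\frac{y_t^4}{(16\pi^2)^2}\big(12L_t^2+12L_t+6+\pi^2\big)\Delta .\tag{21}$$

This confirms the top term of (20) and supplies its subleading terms.

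## 7. NSIs with the $s$ quark in $D$ and $B$ decays

The transition $c\to u\nu\bar\nu$ is governed by (10). If its entry of $C_{\nu u}$ vanishes at $\Lambda$, the right side of (10) vanishes at $h=v$. There is thus no one-loop logarithm, whatever the dimension and the partners.

For a pure down-type NSI, the steps of Section 6 apply with $u$ and $d$ exchanged. At leading logarithm, isospin symmetry gives

$$Br(D^+\to\pi^+\nu\bar\nu)=2\,Br(D^+\to\pi^0e^+\nu)\left|\frac{V_{us}V_{cs}}{V_{cd}}\right|^2\frac{\kappa_n^2L_t^4}{(16\pi^2)^4}\operatorname{tr}(\epsilon^{sL}-\epsilon^{dL})^2 .$$

For $n=4$, $\Lambda=1$ TeV and $Br(D^+\to\pi^0e^+\nu)=3.7\times10^{-3}$, the coefficient of the trace is $6\times10^{-9}$. The formula of [6] gives $2\times10^{-7}$. Present charm data therefore give no useful limit.

$B$ decays do give one. Take $(\bar\ell\tilde H\gamma_\mu\tilde H^\dagger\ell)(\bar qH\,E\gamma^\mu H^\dagger q)$, with $E=\mathrm{diag}(\epsilon^{dL},\epsilon^{sL},\epsilon^{bL})$ in the down-quark mass basis at $\Lambda$.

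The flavour-changing one-loop divergences of its $\bar\nu\nu\bar dd$ component involve only the factors $\bar qH$ and $H^\dagger q$. They are the same as in the down Yukawa term $\bar qHY_dd_R$. With $X_{ij}=y_t^2V_{ti}^*V_{tj}$, the SM result $\dot Y_d\supset-\frac32XY_d$ therefore implies $\dot E\supset-\frac32\{X,E\}$.

Running down adds $\{Z,E\}$ to $E$, where $Z=\frac32tX$. The mass matrix must also be rediagonalized, as emphasized in [18]. This adds $[E,\Omega]$, with $\Omega_{ij}=Z_{ij}(m_i^2+m_j^2)/(m_j^2-m_i^2)$. The result is

$$E_{sb}=3tX_{sb}\,\frac{m_b^2\epsilon^{sL}-m_s^2\epsilon^{bL}}{m_b^2-m_s^2}\simeq3t\,y_t^2V_{ts}^*V_{tb}\,\epsilon^{sL}.$$

In the same normalization the SM amplitude is $2g^2X_tV_{ts}^*V_{tb}/16\pi^2$, with $X_t=1.475$ [12]. Hence

$$\frac{Br(B\to K^*\nu\bar\nu)}{Br_{SM}}=\frac13\operatorname{tr}(1+r\,\epsilon^{sL})^2,\qquad r=\frac{3y_t^2L_t}{2g^2X_t}.\tag{22}$$

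At $\Lambda=1$ TeV, $r=3.3$. Requiring the ratio to be below 3 gives, one parameter at a time, $-1.1<\epsilon^{sL}_{\alpha\alpha}<0.5$ and $|\epsilon^{sL}_{\alpha\beta}|\lesssim0.5$ for $\alpha\ne\beta$.

## 8. Results and Summary

The leading logarithms above do not depend on the ultraviolet model. Turning them into limits requires the usual assumption of loop bounds [2,9]: the logarithm is not cancelled by the unknown matching term at $\Lambda$. The one-loop limits have corrections of relative order $1/\ln(\Lambda/\mu_0)$. Both tables use $\Lambda=1$ TeV.

**Table 1.** Kaon constraints at $2\sigma$ on $\Delta=\epsilon^{cL}-\epsilon^{uL}$, one parameter at a time.

| Origin of the NSI | $\delta/\Delta$ | $\Delta_{\alpha\alpha}$ | $\lvert\Delta_{\alpha\beta}\rvert$, $\alpha\ne\beta$ |
|---|---|---|---|
| Dimension 6 | $-4.1\times10^{-2}$ | $(-0.3,\ 1.2)\times10^{-3}$ | $<4\times10^{-4}$ |
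| Dimension 8, no charged-lepton neutral currents | $-2.0\times10^{-2}$ | $(-0.6,\ 2.3)\times10^{-3}$ | $<8\times10^{-4}$ |
| Dimension 10, no partners (sensitivity only) | $+8.9\times10^{-4}$ | $(-5,\ 1.3)\times10^{-2}$ | $<2\times10^{-2}$ |

The first row follows from the known running [8] and is shown for comparison. In the second row, with all nine parameters free, every eigenvalue of $\Delta$ lies between $-1.0\times10^{-3}$ and $2.8\times10^{-3}$.

The third row is not an exclusion. At 1 TeV the constant (16) is $-2.0\times10^{-3}\Delta$, and in $\overline{\rm MS}$ it happens to cancel most of (21). That constant has meaning only together with the matching term of a specific model. The model-independent result is the dependence on $\ln\Lambda$ in (20).

The value $6.2\times10^{-3}/L_W$ of [6] corresponds to an NSI branching ratio of $2.4\times10^{-11}$, well inside the experimental error of the time. At $2\sigma$, the formula and data of [6] give $2.3\times10^{-2}/L_W$. The limit (18) is stronger than this by a factor of 4 or 15, depending on the sign.

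**Table 2.** Other NSI parameters, one at a time.

| Parameter | Earlier result | This work |
|---|---|---|
| $\lvert\epsilon^{ud}_{\mu\tau}\rvert,\ \lvert\epsilon^{ud}_{\tau\mu}\rvert$ | $0.013$ [2] | $1.2\times10^{-3}$ |
| $\lvert\epsilon^{ud}_{e\tau}\rvert$ | $0.041$ [2] | $1.2\times10^{-3}$ |
| $\lvert\epsilon^{ud}_{\tau e}\rvert$ | $0.087$ [2] | $1.2\times10^{-3}$ |
| $\lvert\epsilon^{cd}_{\alpha\beta}\rvert,\ \lvert\epsilon^{cs}_{\alpha\beta}\rvert$, $\alpha\ne\beta$ | $O(10^{-2})$, LHC [19] | $1.2\times10^{-3}$ |
| $\epsilon^{sL}_{\tau\tau}$ | taken to be $\sim1$ [6] | $(-1.1,\ 0.5)$ |

The entries from [2] are low-energy limits at 90% CL. They and the LHC limits arise at tree level, so they do not need our assumption about the matching term. For $e\mu$ couplings to first-generation quarks, $\mu\to e$ conversion remains stronger [2,9]. The kaon limits do not constrain NSIs that are equal for the two quark generations.

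Finally, the short-distance rates of $D_s^+\to D^+\nu\bar\nu$ and $B_s^0\to B^0\nu\bar\nu$ are proportional to the same $\operatorname{tr}A^\dagger A$ as the kaon rate. By (2), these NSIs can raise them by at most 56%.

## 9. Conclusion

Equation (8) governs the electroweak running of left-handed quark NSIs at every operator dimension. It shows that the one-loop logarithm in $s\to d\nu\bar\nu$ measures only the charged-current partner of an NSI, and that $c\to u\nu\bar\nu$ has no such logarithm. Through dimension eight, removing the charged-lepton neutral currents makes that partner unavoidable. Barring cancellations, NA62 then requires $\epsilon^{cL}$ and $\epsilon^{uL}$ to agree to a few parts in $10^3$ for all neutrino flavours. From dimension ten all partners can be removed. The decay then returns at two loops with the coefficient (20), which is dominated by the top quark.
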